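\documentclass[12pt]{article}
\usepackage{amsfonts}

\newcommand{\Aut}{\mathop{\mathrm{Aut}}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textbf{#1}\quad}{\par\medskip}
\newcommand{\qed}{\qquad$\Box$}

\begin{document}
\title{Cyclic isometries of Urysohn space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cameron and Vershik that rational
Urysohn space has an isometry with a single orbit, so that Urysohn space
is a monothetic group. One formula, which uses the metric of a circle,
prolongs any finite piece of an orbit to any prescribed point.
\end{abstract}

\section{Introduction}

Urysohn~\cite{urysohn} discovered that there is, up to isometry, just one
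complete separable metric space $\bU$ which contains a copy of every
separable metric space and in which all isometries between finite subsets
extend to the whole space. It is the completion of a countable space
$\bQ\bU$ with rational distances, which has an analogue $\bZ\bU$ with
integer distances.

Cameron and Vershik~\cite{cv} showed that $\bQ\bU$ has a \emph{cyclic}
isometry, one which permutes the points in a single cycle; the integer case
is due to Cameron~\cite{hco}. They also showed that the cyclic isometries
fall into $2^{\aleph_0}$ conjugacy classes, and deduced that $\bU$ has an
isometry with dense orbits and a transitive abelian group of isometries.
In this note we give a simpler proof of the existence of cyclic isometries
(Section~2), and then recover these further results (Sections~3 and~4).

The earlier proofs build an invariant metric on $\bZ$ in stages, and the
difficulty at each stage is to fill the gap between the distances already
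chosen and a block of distances prescribed far away. In~\cite{cv}, which
follows~\cite{hco}, the gap is filled term by term from both sides, by
solving systems of inequalities with shrinking bounds.
Vershik~\cite{vershik} later proposed a recursion along ``billiard
trajectories'' of admissible vectors. Doucha~\cite{doucha}, whose theorem
covers all countable abelian groups of infinite exponent, uses shortest
paths in a weighted Cayley graph, and rules out short cuts by cancellation
and a case analysis of words of arbitrary length.

We keep the plan of successive prolongations from~\cite{cv}. As
in~\cite{cv} and~\cite{doucha}, the length of the gap is governed by the
ratio of the largest distance to the smallest. The new point is that the
gap can be filled all at once, by taking a maximum with the metric of a
circle, after which only triangles have to be examined. Since we work
inside the space itself, we also have no admissible vectors to enumerate
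and no universality to verify.

Throughout, $X$ is either $\bQ\bU$ or $\bZ\bU$. It is countably infinite,
and we use only the properties which define it as a Fra\"{\i}ss\'e
limit~\cite{fraisse}:
\begin{description}
\item{(H)} Every isometry between finite subsets of $X$ is the restriction
of an isometry of $X$ onto itself.
\item{(E)} If $B$ is a finite metric space with rational (resp.\ integer)
distances, then every isometric embedding of a subset of $B$ in $X$
extends to an isometric embedding of $B$.
\end{description}
We write $\Aut(M)$ for the isometry group of a metric space $M$.

\section{A cyclic isometry of $\bQ\bU$ and of $\bZ\bU$}

\begin{theorem}[\cite{hco,cv}]\label{main}
Each of the spaces $\bQ\bU$ and $\bZ\bU$ has a cyclic isometry.
\end{theorem}

Call a sequence $(x_0,\ldots,x_n)$ of distinct points of $X$ a \emph{chain}
if $d(x_i,x_j)$ depends only on $|i-j|$. The theorem comes from the
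following geometric form of the prolongation theorem of~\cite{cv}.

\begin{prop}\label{prolong}
Let $(x_0,\ldots,x_n)$ be a chain and $z$ a point of $X$ not on it. For
every sufficiently large $N$, the chain can be prolonged to a chain
$(x_0,\ldots,x_N)$ with $x_N=z$.
\end{prop}

\begin{pf}[Proof of Theorem~\ref{main}]
The reverse of a chain is a chain, so the proposition applies at either
end. Enumerate $X$ and start with a single point. Prolong the chain
alternately to the right and to the left, each time to the first point not
yet on it. In the limit we have a sequence $(x_i)_{i\in\bZ}$ which lists
each point of $X$ once, and in which $d(x_i,x_j)$ depends only on $|i-j|$.
Then $x_i\mapsto x_{i+1}$ is a cyclic isometry.\qed
\end{pf}

To prove the proposition, we write down a function $u$ which has the
required values at both ends but jumps in the middle. A circle metric $c$,
too small to matter at the ends, repairs every triangle affected by the
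jump.

\begin{pf}[Proof of Proposition~\ref{prolong}]
Let $D$ and $\epsilon$ be the largest and smallest distances between
distinct points of $\{x_0,\ldots,x_n,z\}$, and take any integer
$N>2nD/\epsilon$; in particular $n<N/2$. By (H), there is an isometry
$\gamma$ with $\gamma(x_i)=x_{i+1}$ for $0\le i<n$. Put
$y_t=\gamma^t(x_0)$. These points need not be distinct, but $y_t=x_t$ for
$0\le t\le n$, and $d(y_i,y_j)$ depends only on $|i-j|$. For
$t=0,\ldots,N$, define
\[u(t)=\left\{\begin{array}{ll}
d(y_0,y_t)&\mbox{if }t\le N/2,\\
d(z,y_{N-t})&\mbox{if }t>N/2,
\end{array}\right.
\qquad c(t)=\frac{2D}{N}\min\{t,N-t\},\]
and
\[f(t)=\min\bigl\{D,\ \max\{u(t),c(t)\}\bigr\}.\]
Note that $c\le f\le D$. Since $c(0)=0$, and $c(t)=c(N-t)<\epsilon$ for
$t\le n$, we have
\begin{equation}\label{ends}
f(t)=d(x_0,x_t),\qquad f(N-t)=d(z,x_t)\qquad(0\le t\le n).
\end{equation}

We claim that $f(|i-j|)$ is a metric on $\{0,\ldots,N\}$. By (\ref{ends})
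and $f\ge c$, the function $f$ vanishes only at $0$. It remains to show that
$f(s),f(t),f(s+t)$ satisfy the three triangle inequalities whenever
$s\ge t>0$ and $s+t\le N$. The corresponding values of $c$ do, being
distances on a circle of circumference $2D$. Taking maxima and truncating at
$D$ preserve the triangle inequalities, so we are done whenever the values
of $u$ satisfy them too. There are three cases.
\begin{description}
\item{(a)} If $s+t\le N/2$, then $u(s),u(t),u(s+t)$ are the distances
between the points $y_0,y_s,y_{s+t}$.
\item{(b)} If $s>N/2$, then they are the distances between the points
$z,y_{N-s},y_{N-s-t}$.
\item{(c)} Otherwise $t\le s\le N/2<s+t$, so $c(s)+c(t)+c(s+t)=2D$. Thus
$f(s),f(t),f(s+t)$ have sum at least $2D$ and are each at most $D$, so none
exceeds the sum of the other two.
\end{description}
This proves the claim.

The metric is rational. If $X=\bZ\bU$, replace $f$ by $\lceil f\rceil$;
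this keeps (\ref{ends}), and gives a metric because rounding up is monotone
and subadditive. By (\ref{ends}), the map sending $i$ to $x_i$ for $i\le n$,
and $N$ to $z$, is an isometric embedding of $\{0,\ldots,n,N\}$. By (E), it
extends to $\{0,\ldots,N\}$, and this extension is the required chain.\qed
\end{pf}

\section{Conjugacy classes of cyclic isometries}

We regard $\Aut(\bQ\bU)$ as a subgroup of $\Aut(\bU)$, extending isometries
by continuity. The invariant in the next proof is the one used
in~\cite{cv}; our freedom to choose $N$ takes the place of their appeal to
Baire category.

\begin{cor}
There are $2^{\aleph_0}$ conjugacy classes of cyclic isometries in
$\Aut(\bQ\bU)$, and no two of them are conjugate in $\Aut(\bU)$.
\end{cor}

\begin{pf}
If $g$ is cyclic, then $f_g(t)=d(x,g^t(x))$ is the same for all
$x\in\bQ\bU$, and so, by continuity, for all $x\in\bU$. Hence cyclic
isometries which are conjugate in $\Aut(\bU)$ have the same function $f_g$.
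Conversely, if $f_g=f_h$, then for any fixed $x\in\bQ\bU$ the map
$g^i(x)\mapsto h^i(x)$ is an isometry of $\bQ\bU$ conjugating $g$ to $h$.
So it is enough to obtain $2^{\aleph_0}$ different functions $f_g$; there
cannot be more.

Insert the following step before each prolongation in the proof of
Theorem~\ref{main}. Write the current chain as $(x_0,\ldots,x_n)$. Since
$\bQ\bU$ is unbounded, there are points $z,z'$ off the chain with
$d(x_0,z)\ne d(x_0,z')$. Take an $N$ for which Proposition~\ref{prolong}
applies to both, and prolong the chain so that $x_N$ is either $z$ or $z'$.
These two options give different values to $f_g(N)$. If all other choices
are made by a fixed rule, then different infinite sequences of options give
different functions $f_g$.\qed
\end{pf}

\section{A transitive abelian group of isometries of $\bU$}

A cyclic isometry of $\bQ\bU$ has $\bQ\bU$ as a dense orbit on $\bU$. So
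Theorem~\ref{main} gives the first assertion below, and the rest is the
closure argument of~\cite{cv}, which we include for completeness. The
topology on $\Aut(\bU)$ is that of pointwise convergence.

\begin{theorem}[\cite{cv}]
There is an isometry $g$ of $\bU$ with a dense orbit. For any such $g$,
every orbit is dense, and the closure $G$ of $\langle g\rangle$ is an
abelian group of infinite exponent acting regularly on $\bU$.
\end{theorem}

\begin{pf}
Let the orbit of $x_0$ be dense. For fixed $i$ and $j$, the distance
$d(g^i(x),g^j(x))$ is constant as $x$ runs over this orbit, and hence over
$\bU$. Given $y\in\bU$, choose integers $n_i$ with $g^{n_i}(x_0)\to y$. By
the previous remark, the sequences $(g^{n_i})$ and $(g^{-n_i})$ are
uniformly Cauchy. Their limits are mutually inverse isometries, and the
first is an element $k\in G$ with $k(x_0)=y$. So $G$ is transitive.

Being the closure of an abelian group, $G$ is abelian, and therefore
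regular. The $\langle g\rangle$-orbit of $y$ is the image under $k$ of the
orbit of $x_0$, so it is dense. Finally, $g$ has infinite order, since no
finite set is dense in $\bU$.\qed
\end{pf}

Identifying $k\in G$ with $k(x_0)$ makes $\bU$ an abelian group with an
invariant metric and a dense cyclic subgroup. Thus Urysohn space is a
monothetic group.

\end{document}
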